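\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\rmax}{r_{\max}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof}\quad}
\newcommand{\epf}{\hfill$\square$\vskip 7pt}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Plurisubharmonic Convexity and the Uniqueness of\\ Grauert Tubes over Complete Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A real-analytic manifold has many complexifications, and they agree only as germs. A Riemannian metric selects complexifications of a definite size. In this paper we ask whether the metric can be recovered from one of these complex manifolds, without assuming that the original manifold is compact.

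Let $(M,g)$ be a connected, complete, real-analytic Riemannian manifold of dimension $n\ge 2$, regarded as the zero section of $TM$. Write $\rho$ for the length of tangent vectors, $T^rM=\{\rho<r\}$, and $S_r=\{t\in\C : |\im t|<r\}$. A complex structure on $T^rM$ is \emph{adapted} if for every unit speed geodesic $\gamma$ the \emph{leaf}
$$S_r\to T^rM,\qquad t+is\mapsto s\gamma'(t),$$
is holomorphic. These structures were introduced by V. Guillemin and M. Stenzel \cite{gs} and by L. Lempert and R. Sz\H{o}ke \cite{ls}. There is at most one, and with it $T^rM$ is called the Grauert tube of radius $r$ and center $M$. We write $\rmax(M)\in[0,\infty]$ for the supremum of the radii for which it exists. The map $\sigma(v)=-v$ is an antiholomorphic involution of the tube, and the differential of an isometry is a biholomorphism. Throughout, $r$ is finite. Tubes of different radii reduce to tubes of equal radius by rescaling one metric.

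For compact centers the question was answered by D. Burns and R. Hind \cite{bh}.

\begin{theorem}
If $M_1$ and $M_2$ are compact, every biholomorphism $T^rM_1\to T^rM_2$ is the differential of an isometry.
\end{theorem}

Completeness alone cannot replace compactness here. The tube of radius $r$ over the hyperbolic space of curvature $-(\pi/4r)^2$ is the unit ball of $\C^n$, which has many centers. We will show that, below the maximal radius, uniqueness can fail only if $M$ imitates this example in an open set of directions at infinity.

Say that $M$ has a \emph{funnel of curvature $-\kappa^2$} if there is a non-empty open set of unit tangent vectors whose geodesics $\gamma$ have the following two properties as $t\to+\infty$.

$(i)$ The point $\gamma(t)$ leaves every compact subset of $M$.

$(ii)$ The sectional curvatures on the unit ball about $\gamma(t)$ tend uniformly to $-\kappa^2$.

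\begin{theorem}\label{main}
Let $M_1$, $M_2$ be complete and let $\phi:T^rM_1\to T^rM_2$ be a biholomorphism. Suppose either that $M_1$ is compact, or that $r<\rmax(M_i)$ for $i=1,2$ and $M_1$ has no funnel of curvature $-(\pi/4r)^2$. Then $\phi$ is the differential of an isometry from $M_1$ to $M_2$.
\end{theorem}

No symmetry, curvature bound or injectivity radius bound is assumed, and the tubes are not assumed to be Stein. Call $T^rM$ \emph{rigid} if every biholomorphism from it onto a tube $T^rM'$, with $M'$ complete and $r<\rmax(M')$, is the differential of an isometry. When $r<\rmax(M)$ this implies that $Aut_{\C}(T^rM)=Isom(M)$.

\begin{corollary}\label{cor}
Let $M$ be complete and $0<r<\rmax(M)$. Then $T^rM$ is rigid in each of the following cases.

$(a)$ $r<\frac12\rmax(M)$.

$(b)$ $r$ lies outside a countable set which depends only on $M$.

$(c)$ $M$ has finite volume.

$(d)$ $M/Isom(M)$ is compact, and $M$ does not have constant curvature $-(\pi/4r)^2$.
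\end{corollary}

Hyperbolic space of curvature $-1$ has $\rmax=\pi/2$, so the constant $\frac12$ in $(a)$ is optimal.

The closest earlier work is that of S.-J. Kan and D. Ma \cite{km} on locally symmetric centers, and of Kan on homogeneous centers \cite{kan1} and on centers with $M/Isom_0(M)$ compact \cite{kan2}. It concerns tubes with $r<\rmax$ which are not covered by the ball. Part $(d)$ gives an independent proof that these tubes have only isometric automorphisms. It also settles the case of covers of compact manifolds with discrete isometry group, which is left open in \cite{kan2}.

One might expect the tubes covered by the ball to be the only exceptions below the maximal radius. This is false, and every ratio $r/\rmax\in[\frac12,1)$ occurs for some other exception.

\begin{theorem}\label{example}
Let $n\ge3$ and $\pi/4<R\le\pi/2$. There is a complete $n$-manifold $M$ of bounded curvature with $\rmax(M)=R$, such that $T^{\pi/4}M$ is not covered by the ball and carries a holomorphic circle action which does not preserve $M$.
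\end{theorem}

Theorem 6.4 of \cite{kan1} asserts that $Aut_{\C}(T^rM)$ and $Isom(M)$ have the same identity component whenever $r<\rmax$ and the tube is not covered by the ball. By Theorem \ref{example} this cannot hold in that generality. (The argument there uses that flows such as ours preserve the fibers of $TM$, and ours does not.) We do not rely on any result of \cite{kan1} or \cite{kan2}.

For non-compact centers the maximal radius must be excluded. By Burns, Halverscheid and Hind \cite{bhh}, the maximal tube over complex hyperbolic space has automorphisms which move the center, although that space has no funnel. We do not classify the manifolds with funnels whose tubes fail to be rigid, and we do not know whether the condition $r<\rmax(M_2)$ is needed once $r<\rmax(M_1)$.

From \cite{bh} we take the idea of reflecting two centers repeatedly in one another. In \cite{bh} the resulting chain is shown to be periodic, using compactness of the automorphism group, and is then analyzed with holomorphic strips. Here we show instead that the suprema of a bounded plurisubharmonic function on the members of the chain form a convex sequence. For this we integrate holomorphic $n$-forms over homologous cycles, a way of detecting hulls which goes back to Browder \cite{br}. Funnels arise from Pinchuk's scaling method \cite{pi}, which was applied to Grauert tubes in \cite{kan1} to obtain a theorem of Wong--Rosay type.

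\section{Proof of Theorem 2}

Let $\varpi:TM\to M$ be the projection and let $J$ be the adapted structure on $T^RM$. We recall some facts from \cite{ls}. They are local, or concern a single geodesic, and so do not require compactness. The function $\rho$ is plurisubharmonic, $\rho^2$ is strictly plurisubharmonic, and the K\"ahler form $\omega=dd^c\rho^2$ is a constant multiple of the canonical symplectic form.

Given a unit speed geodesic $\gamma$ and an orthonormal basis $(e_j)$ at $\gamma(0)$, let $\xi_j,\eta_j$ be the Jacobi fields with
$$\xi_j(0)=\eta_j'(0)=e_j,\qquad \xi_j'(0)=\eta_j(0)=0 .$$
Varying $\gamma$ through geodesics extends these to vector fields along the leaf of $\gamma$, with holomorphic $(1,0)$-parts. At the point $is$, $\xi_j$ is the horizontal lift of $e_j$ and $\eta_j$ is $s$ times its vertical lift. Writing the fields as rows, we have $\eta^{1,0}=\xi^{1,0}f$. Here $f$ is a symmetric matrix, meromorphic on $S_R$ with only real poles, and $\im f>0$ on the upper half of $S_R$. For real $t$ the Jacobi equation gives
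\begin{equation}\label{jacobi}
f'(t)^{-1}=\big(g(\xi_j,\xi_k)\big),\qquad f(t)=tI+\tfrac13t^3{\cal R}+O(t^4),
\end{equation}
where ${\cal R}$ is the curvature operator $R(\cdot,\gamma')\gamma'$ at $\gamma(0)$.

The letters $c$ and $C$ denote positive constants which may change from line to line. Our first lemma is known, see \cite{sz} and \cite{kan1}.

\begin{lemma}\label{schwarz}
If $h:S_r\to T^rM$ is holomorphic and $h(\R)\subset M$, then $|h'(t)|_g\le1$ for real $t$. A biholomorphism $T^rM_1\to T^rM_2$ which carries $M_1$ onto $M_2$ is the differential of an isometry.
\end{lemma}

\pf The subharmonic function $\rho\circ h$ is bounded by $r$ and vanishes on $\R$, so $\rho\circ h\le|\im t|$. Differentiating at the real axis gives the first claim. Apply this to the images of leaves under the biholomorphism and under its inverse. We find that the biholomorphism restricts to an isometry of the centers. It agrees with the differential of this isometry on the maximally totally real submanifold $M_1$, and hence everywhere. \epf

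The curvature bound in the next lemma is due to Lempert and Sz\H{o}ke.

\begin{lemma}\label{lip}
Suppose that the tube $T^RM$ exists, with $R<\infty$. Then the sectional curvatures of $M$ are at least $-(\pi/2R)^2$. For $r<R$, the differential of $\varpi:(T^rM,\omega)\to(M,g)$ is bounded.
\end{lemma}

\pf Put $a=\pi/2R$ and $F=-f^{-1}$, so that $F(t)=-t^{-1}I+\frac13t{\cal R}+O(t^2)$. For a real unit vector $e$, the function $\im\langle Fe,e\rangle$ is positive and harmonic on the upper half of $S_R$. The function $\im(-a\coth at)$ has the same singularity at $0$, and tends to zero at all other boundary points and at infinity. The maximum principle gives
\begin{equation}\label{herglotz}
\im F(is)\ge a\cot(as)\,I,\qquad 0<s<R .
\end{equation}
Expanding at $s=0$ we obtain ${\cal R}\ge-a^2I$.

Now write $F(is)=A+iB$. At the point $s\gamma'(0)$ we have $\xi=-\eta A-J\eta B$. Normalize $\omega$ so that $\omega(\xi_j,\eta_k)=s\delta_{jk}$. Every tangent vector has the form $\eta x+J\eta y$ with $x,y\in\R^n$. Its squared K\"ahler norm is $s\langle B^{-1}x,x\rangle+s\langle B^{-1}y,y\rangle$, and its projection to $M$ is $-B^{-1}y$. Hence $\|d\varpi\|^2\le\|(sB)^{-1}\|$, and this is bounded for $s\le r$ by (\ref{herglotz}). \epf

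The next lemma allows us to multiply $n$-forms together. Compare the extension of the metric tensor studied in \cite{ab}.

\begin{lemma}\label{D}
On any Grauert tube $X=T^rM$ there is a holomorphic section $D$ of $K_X^{-2}$ which has no zeros on $M$.
\end{lemma}

\pf Along $M$ let $D$ be the square of a unit $n$-vector. It is real-analytic, so it extends holomorphically to a neighborhood of $M$. By (\ref{jacobi}), on each leaf we have near the real axis
$$D=\det f'\cdot(\xi_1^{1,0}\wedge\dots\wedge\xi_n^{1,0})^2 .$$
The right side is holomorphic on each open half of the leaf. It does not depend on the choice of origin and basis, since it does not near the real axis. It therefore defines a smooth extension of $D$ to $X$ which is holomorphic along leaves.

Work in local holomorphic coordinates about a point of a half-leaf. The derivatives $\xi_jD$ and $\eta_jD$ are holomorphic along the leaf, being derivatives of smooth families of holomorphic functions. The fields $\xi_j,\eta_j$ are real-analytic along the leaf and span the real tangent space of $X$. So $\bar\partial D$ is real-analytic along each half-leaf. It vanishes near the real axis, and hence vanishes identically. \epf

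We will need cut-off functions whose Levi forms are almost non-negative. Without an upper curvature bound we have no control of the second derivatives of the usual ones. The following lemma constructs them from volume growth alone, by an integration by parts of a kind familiar in pluripotential theory. We use the Bedford--Taylor calculus of bounded plurisubharmonic functions, see \cite{bt} and \cite{gz}.

\begin{lemma}\label{cutoff}
Let $(Y,\Omega)$ be a K\"ahler manifold of dimension $n$. Suppose that it has a smooth exhaustion $\delta\ge0$ with bounded gradient such that ${\rm Vol}\{\delta\le L\}\le Ce^{CL}$ for all $L$. Then for each $\epsilon>0$ there are smooth compactly supported functions $\chi_\nu:Y\to[0,1]$ with $dd^c\chi_\nu\ge-\epsilon\Omega$ and $\chi_\nu\to1$ in $L^1_{loc}$.
\end{lemma}

\pf The hypotheses are unaffected by rescaling $\Omega$, so we may take $\epsilon=2$. For a positive integer $\nu$, choose a smooth function $b:Y\to[0,1]$ which equals $1$ on $\{\delta\le\nu\}$, vanishes on $\{\delta\ge2\nu\}$, and satisfies $db\wedge d^cb\le C\nu^{-2}\Omega$. Let $u$ be the largest $\Omega$-plurisubharmonic function with $u\le b$, and put $\Omega_u=\Omega+dd^cu$ and $w=b-u$. Since $0$ is a competitor, $0\le u\le b$. By the usual balayage argument, $\Omega_u^n=0$ on the open set $\{w>0\}$.

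Let $U=\{\delta<3\nu\}$. For integers $m\ge0$ and $0\le j\le n$ define
$$I_j(m)=\int_Uw^m\,\Omega_u^j\wedge\Omega^{n-j},$$
with $w^0=1$. Then $I_n(m)=0$ for $m\ge1$. Since $u$ has compact support in $U$, Stokes' theorem gives $I_j(0)=\int_U\Omega^n\le Ce^{C\nu}$ for every $j$.

For $m\ge1$ and $j<n$, put $T=\Omega_u^j\wedge\Omega^{n-1-j}$. Integration by parts and the Cauchy--Schwarz inequality give
\begin{align*}
I_{j+1}(m)-I_j(m)&=\int w^m\,dd^cu\wedge T
= m\int w^{m-1}\,dw\wedge d^c(w-b)\wedge T\\
&\ge-\frac m4\int w^{m-1}\,db\wedge d^cb\wedge T\ \ge\ -Cm\nu^{-2}I_j(m-1).
\end{align*}
Summing from $j$ to $n-1$ yields $\max_jI_j(m)\le Cm\nu^{-2}\max_jI_j(m-1)$. We iterate up to $m=\nu$ and obtain
$$\int w^\nu\,\Omega^n\le(C/\nu)^\nu e^{C\nu}.$$
Thus $\|w\|_{L^\nu}\le C/\nu$, and $u\to1$ in $L^1_{loc}$ as $\nu\to\infty$.

It remains to smooth $u$. By \cite[Theorem 2]{bk}, on a relatively compact open set a bounded $\Omega$-plurisubharmonic function is the decreasing limit of smooth functions $u_i$ with $dd^cu_i\ge-2\Omega$. We use this on $U$. By Dini's theorem, for large $i$ we have $u_i<b+1/2\nu$ on $\{\delta\le5\nu/2\}$. On this set let $\chi_\nu$ be a regularized maximum of $u_i-1/\nu$ and $0$. It vanishes where $\delta\ge2\nu$, and we extend it by zero. Then $dd^c\chi_\nu\ge-2\Omega$ and $\max(u-1/\nu,0)\le\chi_\nu\le1$. \epf

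In the next two lemmas $X=T^rM$, where either $M$ is compact or $r<\rmax(M)$.

\begin{lemma}\label{barrier}
$X$ carries a complete K\"ahler metric. Given $\epsilon,A>0$ and a non-pluripolar compact set $K\subset X$, there are a compact set $L\subset M$ and a smooth strictly plurisubharmonic function $\theta\le0$ on $X$ such that $\max_K\theta>-\epsilon$ and $\theta\le-A$ outside $\varpi^{-1}(L)$.
\end{lemma}

\pf Put $v_s=\rho^2-\log(s^2-\rho^2)$ and $\Omega_s=dd^cv_s$ on $T^sM$. If $M$ is compact then $\Omega_r$ is complete, and we take $L=M$ and $\theta$ a small multiple of $\rho^2-r^2$.

Otherwise let $r\le s<\rmax(M)$. Choose a smooth function $\delta_0\ge0$ on $M$, with bounded gradient, which differs by a bounded amount from the distance to a point. By Lemma \ref{lip}, the exhaustion
$$\delta=\delta_0\circ\varpi-\log(1-\rho^2/s^2)$$
of $T^sM$ has bounded gradient for $\Omega_s$. Hence $\Omega_s$ is complete, and $s=r$ gives the first claim.

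Now fix $s>r$. Since $\rho$ is plurisubharmonic, $d\rho^2\wedge d^c\rho^2\le2\rho^2\omega$, and so $\Omega_s\le C(s^2-\rho^2)^{-2}\omega$. The form $\omega^n$ is a multiple of the Liouville measure. By Lemma \ref{lip} and Bishop's inequality, $M$ has at most exponential volume growth. Therefore Lemma \ref{cutoff} applies to $(T^sM,\Omega_s)$.

The function $v_s$ is bounded on $X$. Choose $\epsilon'>0$ so that $\epsilon'v_s$ has oscillation less than $\epsilon/2$ on $X$, take $\chi_\nu$ with $dd^c\chi_\nu\ge-(\epsilon'/2A)\Omega_s$, and set
$$\theta=\epsilon'(v_s-\sup\nolimits_Xv_s)+A(\chi_\nu-1),\qquad L=\varpi({\rm supp}\,\chi_\nu).$$
Negligible sets are pluripolar \cite{bt}, so $\limsup\chi_\nu=1$ outside a pluripolar set, and in particular at some point of $K$. A suitable $\nu$ then gives the lemma. \epf

By a \emph{translate} of $M$ we mean its image $N$ under an automorphism of $X$. Such an $N$ is again a center of $X$, with its own antiholomorphic involution $\sigma_N$. We call $N$ \emph{proper} if $\varpi|_N$ is a proper map. Equivalently, $N$ has no accumulation point on the hypersurface $\{\rho=r\}\subset TM$. The following inequality is the main step of the proof.

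\begin{lemma}\label{convex}
Let $N$ and $N'$ be proper translates of $M$. Then every bounded smooth plurisubharmonic function $\psi$ on $X$ satisfies
$$2\sup_N\psi\le\sup_{N'}\psi+\sup_{\sigma_N(N')}\psi .$$
\end{lemma}

\pf Pass to the covering of $X$ defined by the kernel of $\pi_1(X)\to H_1(X;\mathbb Z/2)$. This is the tube over a covering of $M$, finite if $M$ is compact, and all automorphisms lift to it. The hypotheses and the three suprema are unchanged. We may thus assume that $M$, $N$ and $N'$ are oriented. We also normalize $0\le\psi\le1$.

Fix $0<\epsilon<\frac12$. Let $K$ be a small closed ball in $N$ on which $\psi>\sup_N\psi-\epsilon$. As $N$ is maximally totally real, $K$ is not pluripolar. Take $\theta$ and $L$ from Lemma \ref{barrier} with $A=6$. Since $N$ is proper, $\psi+\theta$ attains its maximum on $N$ at some point $p$. Adding a $C^2$-small non-negative bump at $p$, and enlarging $L$, we get a smooth strictly plurisubharmonic function $\Psi$ on $X$ such that $p$ is the only maximum point of $\Psi|_N$, $\varpi(p)\in L$, and
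\begin{equation}\label{Psi}
\Psi\le\psi+\epsilon\le2,\qquad \Psi(p)\ge\sup_N\psi-2\epsilon\ge-1,\qquad \Psi\le-5\ \text{ outside }\varpi^{-1}(L).
\end{equation}

We first construct holomorphic $n$-forms peaking at $p$. Choose coordinates $z$ centered at $p$ in which $\sigma_N$ is complex conjugation. There is a holomorphic polynomial $P$ with $P(0)=0$ and $\Psi-\Psi(p)\ge\re P+c|z|^2$ near $p$. Let $\zeta$ be a cut-off function supported in this neighborhood and equal to $1$ near $p$.

We use the following form of H\"ormander's theorem \cite{de}. On a manifold which admits a complete K\"ahler metric, let $\varphi$ be smooth and strictly plurisubharmonic and let $\lambda$ be a compactly supported $\bar\partial$-closed $(n,1)$-form. Then $\lambda=\bar\partial b$ with $\int|b|^2e^{-\varphi}\le\int|\lambda|^2e^{-\varphi}$, where norms and volumes are those of the metric $i\partial\bar\partial\varphi$. With $\varphi_k=2k(\Psi-\Psi(p))$ this gives $n$-forms $b_k$ with
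$$\bar\partial b_k=\bar\partial(\zeta e^{kP}dz),\qquad \int_X|b_k|^2e^{-\varphi_k}\le Ce^{-ck},$$
where $dz=dz_1\wedge\dots\wedge dz_n$. The forms $\beta_k=\zeta e^{kP}dz-b_k$ are holomorphic, and $\int|\beta_k|^2e^{-\varphi_k}$ is bounded. The mean value inequality on balls of radius $1/k$ shows that, in any fixed metric,
\begin{equation}\label{upper}
|\beta_k|\le Ck^ne^{k(\Psi-\Psi(p))}
\end{equation}
on each compact subset of $X$. On a fixed small neighborhood of $p$ the form $b_k$ is holomorphic and exponentially small. Hence $|\beta_k|\ge c$ on $\{|z|\le1/k\}$ for large $k$.

Fix one of these forms, say $\beta$, with $\beta(p)\ne0$. Let $D$ be the section of Lemma \ref{D} for the center $N$, and define
$$\alpha_k=\beta_k\cdot\overline{\sigma_N^*\beta_k}\cdot\beta\cdot D .$$
This is a holomorphic section of $K_X$, and therefore a closed $n$-form. Choose a smooth compactly supported function $\chi$ on $M$ equal to $1$ near $L$. For $Z=M,N,N'$ put
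$$I_k(Z)=\int_Z(\chi\circ\varpi)\,\alpha_k .$$
By properness each integrand has compact support.

On $N$ near $p$ we have $\alpha_k=|\beta_k/dz|^2\,h\,dz$, where the function $h$ is independent of $k$ and $h(p)\ne0$. On the rest of the support, $\alpha_k$ is exponentially small by (\ref{upper}), because $p$ is the only maximum point of $\Psi|_N$. It follows that
\begin{equation}\label{lower}
|I_k(N)|\ge ck^{-n}\quad\text{for large }k.
\end{equation}

Next let $Z$ be $N$ or $N'$, and apply Stokes' theorem to the homotopy $H:[0,1]\times Z\to X$, $H(t,v)=tv$. It gives
$$I_k(Z)-\deg(\varpi|_Z)\,I_k(M)=\pm\int_{[0,1]\times Z}H^*\big(d(\chi\circ\varpi)\wedge\alpha_k\big).$$
The integrand on the right is supported in a fixed compact set, whose image lies outside $\varpi^{-1}(L)$. There $\Psi+\Psi\circ\sigma_N-2\Psi(p)\le-1$ by (\ref{Psi}). So by (\ref{upper}) the right side is $O(k^{2n}e^{-k})$.

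Taking $Z=N$, we deduce from (\ref{lower}) that $\deg(\varpi|_N)\ne0$ and $|I_k(M)|\ge ck^{-n}$. The first conclusion has now been proved for an arbitrary proper translate, so also $\deg(\varpi|_{N'})\ne0$. Taking $Z=N'$ and using (\ref{upper}) once more, we obtain
$$ck^{-n}\le|I_k(N')|\le Ck^{2n}\exp k\Big(\sup_{N'}\Psi+\sup_{\sigma_N(N')}\Psi-2\Psi(p)\Big).$$
Letting $k\to\infty$ shows that the last bracket is non-negative. Now use (\ref{Psi}) and let $\epsilon\to0$. \epf

We turn to centers which reach the boundary. From now on $\kappa=\pi/4r$.

\begin{lemma}\label{funnel}
Let $\phi:X=T^rM\to X'=T^rM'$ be a biholomorphism, with $r<\rmax(M')$. If $\phi(M)$ accumulates at a point of $\partial X'\subset TM'$, then $M$ has a funnel of curvature $-\kappa^2$.
\end{lemma}

\pf Let $\rho'$ be the length function of $X'$ and put $E=(r^2-\rho'^2)^{-1/2}$. Let $p_j\in M$ be any sequence for which $q_j=\phi(p_j)$ converges to a point $q\in\partial X'$. The boundary is strictly pseudoconvex at $q$. We pass to subsequences freely.

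\vskip 5pt
{\bf Step 1}\quad \emph{Let $h_j$ be holomorphic maps into $X'$, defined on open sets exhausting a domain $\Omega\subset\C^m$. If $h_j(x)\to q$ for one $x\in\Omega$, then $h_j\to q$ locally uniformly.}

This is the peak and antipeak argument of Gaussier \cite{ga}. Take the maximum of the real part of a local holomorphic support function at $q$ and a small negative constant. This extends to a bounded plurisubharmonic function $\psi_1\le0$ on $X'$ which tends to $0$ exactly at $q$. If $\zeta$ is a cut-off function at $q$ and $C$ is large, then $\psi_2=\zeta\log|z-q|+C\rho'^2$ is plurisubharmonic on $X'$, is bounded above, and tends to $-\infty$ exactly at $q$. The sub-mean value property gives $\psi_1\circ h_j\to0$ in $L^1_{loc}$. Thus $h_j\to q$ locally in measure, and $\psi_2\circ h_j\to-\infty$ locally in measure. Being plurisubharmonic and uniformly bounded above, these functions tend to $-\infty$ locally uniformly.

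\vskip 5pt
{\bf Step 2}\quad We rescale as in \cite{pi}. On a fixed neighborhood $V$ of $q$, choose coordinates $w=(w',w_n)$ centered at the boundary point nearest to $q_j$, with $w_n$ a multiple of the Levi polynomial there. We can arrange that, uniformly in $j$,
$$\rho'^2-r^2=-\re w_n+H_j(w)+O(|w|^3),$$
where $H_j$ is a positive definite Hermitian form with $H_j(w',0)=|w'|^2$. Dilate $w'$ by $E(q_j)$ and $w_n$ by $E(q_j)^2$. After multiplication by $E(q_j)^2$, the defining functions converge smoothly on compact sets to $|w'|^2-\re w_n$. The images of $V\cap X'$ lie in $\{\re w_n>c|w'|^2\}$, and the images of $q_j$ tend to $(0,1)$.

Following this by the Cayley transform and a small translation, we obtain uniformly bounded holomorphic injections $A_j:V\cap X'\to\C^n$ with $A_j(q_j)=0$. Their images eventually contain each compact subset of the unit ball $\B$, and accumulate only on $\overline\B$. On compact subsets of $\B$ we have $A_j^{-1}\to q$ and, in fixed coordinates near $q$,
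\begin{equation}\label{scale}
|dA_j^{-1}|\le\frac C{E(q_j)},\qquad
\frac{E\circ A_j^{-1}}{E(q_j)}\to\frac{|1-\langle z,a\rangle|}{\sqrt{1-|z|^2}}\quad\text{in }C^\infty,
\end{equation}
where $a\in\C^n$ is a unit vector. Put $G_j=\phi^{-1}\circ A_j^{-1}$. Step 1, Montel's theorem and the maximum principle give the following lifting property.

\vskip 3pt
$(L)$\quad \emph{Let $h_j$ be holomorphic maps into $X$, defined on open sets exhausting $\Omega$, with $h_j(x)=G_j(z_j)$ and $z_j\to z\in\B$. Then $G_j^{-1}\circ h_j$ is eventually defined on each compact subset of $\Omega$, and a subsequence converges to a holomorphic map $\Omega\to\B$.}
\vskip 3pt

Apply $(L)$ to $z\mapsto\sigma G_j(\bar z)$. The maps $\tau_j=G_j^{-1}\sigma G_j$ converge to an antiholomorphic involution of $\B$ fixing $0$. After a unitary change of coordinates this involution is $z\mapsto\bar z$. The holomorphic maps $z\mapsto\frac12(z+\overline{\tau_j(z)})$ tend to the identity and conjugate $\tau_j$ to $z\mapsto\bar z$. Using them as new coordinates, we may assume that
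$$G_j(\bar z)=\sigma G_j(z).$$
Properties (\ref{scale}) and $(L)$ persist.

\vskip 5pt
{\bf Step 3}\quad Let $g_j=G_j^*g$, a metric on an increasing part of $\B\cap\R^n$. Let $g_0$ be the Klein metric of curvature $-\kappa^2$ on $\B\cap\R^n$. The ball is the Grauert tube of radius $r$ over $g_0$, and its leaves through $0$ are $t\mapsto\tanh(\kappa t)e$ with $e\in\R^n$, $|e|=1$. On real vectors at real points, $\kappa|\cdot|_{g_0}$ is the Kobayashi metric of $\B$. \emph{We claim that $g_j\to g_0$ smoothly near $0$.}

For $0<s<1$ and large $j$, the map $z\mapsto G_j(sz)$ sends $\B$ into $X$ and real points into $M$. By Lemma \ref{schwarz} it does not increase the lengths of real vectors. Letting $s\to1$, we get $\limsup g_j\le g_0$ locally uniformly.

Conversely, take real points $x_j\to x\in\B$ and $g_j$-unit vectors $e_j$ at $x_j$. By $(L)$, the leaves of $X$ in the directions $dG_j(e_j)$ lift to maps converging to some $\lambda:S_r\to\B$, with $\lambda(0)=x$ and $\lambda'(0)=\lim e_j$. The Schwarz lemma gives $|\lambda'(0)|_{g_0}\le1$, so by the previous paragraph equality holds. Extremal discs in the ball are unique, so $\lambda$ is a leaf of $g_0$. We conclude that $g_j\to g_0$ locally uniformly, and that the lifted leaves converge to the leaves of $g_0$, uniformly for initial data in compact sets.

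For $x$ near $0$, expand the exponential map of $g_j$ at $x$ in homogeneous polynomials $P_m$. Cauchy's estimates on the lifted leaves give $|P_m(v)|\le C^m|v|^m$ for real $v$ and $m\ge1$, uniformly in $j$ and $x$. The same bound follows for complex $v$, with a larger $C$. So these exponential maps extend holomorphically to a fixed ball, where they converge to those of $g_0$.

Consequently, for fixed $x$ close to $0$, the functions $Q_{j,x}(y)=|\exp_x^{-1}y|^2_{g_j}$ converge smoothly near $y=0$ to the squared $g_0$-distance $Q_x$ from $x$. By the Gauss lemma,
$$g_j^{-1}(dQ_{j,x},dQ_{j,x})=4Q_{j,x}.$$
Choose $n(n+1)/2$ points $x$ for which the squares of the covectors $dQ_x(0)$ form a basis of the symmetric $2$-tensors. The corresponding equations form a linear system for $g_j^{-1}$ which is invertible near $0$ and whose coefficients converge smoothly. This proves the claim. In particular,
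\begin{equation}\label{curv}
\text{the sectional curvatures of $M$ at $p_j$ tend to $-\kappa^2$.}
\end{equation}

\vskip 5pt
{\bf Step 4}\quad Let $\gamma_j$ be unit speed geodesics with $\gamma_j(0)=p_j$. By (\ref{scale}) and Step 3, the functions $E(\phi\gamma_j(t))/E(q_j)$ converge smoothly near $t=0$ to
$$|\cosh\kappa t-b\sinh\kappa t|$$
for some $b\in\C$. The second derivative of this limit at $0$ is $\kappa^2(1+(\im b)^2)\ge\kappa^2$. Also $|d\phi(\gamma_j'(0))|=O(1/E(q_j))$ by (\ref{scale}).

The sequences $p_j$ and $\gamma_j$ were arbitrary. Hence there is a coordinate neighborhood $W$ of $q$ such that, on $M\cap\phi^{-1}(W)$, the function $e=E\circ\phi|_M$ satisfies
$$\nabla^2e\ge\tfrac14\kappa^2e\,g,\qquad |d\phi(v)|\le C|v|/e\quad(v\in TM).$$
Let $W'\subset W$ be a much smaller neighborhood of $q$. Let ${\cal O}$ be the set of unit vectors $v$ based in $M\cap\phi^{-1}(W')$ with $de(v)>0$. It is open, and it is non-empty because $e$ is strictly convex there.

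Let $\gamma$ be the geodesic with initial vector $v\in{\cal O}$. For as long as $\phi\gamma$ stays in $W$ we have $e(\gamma(t))\ge e(\gamma(0))\cosh(\kappa t/2)$, so that $\phi\gamma$ has length at most $C/e(\gamma(0))$. If $W'$ is small enough, $\phi\gamma$ therefore never leaves $W$, and it converges to a point $q'\in\partial X'$. Since $e(\gamma(t))\to\infty$, the geodesic leaves every compact subset of $M$.

Finally, let $t_j\to\infty$ and let $p_j'$ be within distance $1$ of $\gamma(t_j)$. Step 1, applied to the images under $\phi$ of leaves joining these two points, shows that $\phi(p_j')\to q'$. By (\ref{curv}), applied at $q'$, the curvatures at $p_j'$ tend to $-\kappa^2$. So ${\cal O}$ defines a funnel. \epf

We can now prove Theorem \ref{main}. There are two cases, the second of which reduces to the first.

\vskip 5pt
{\bf Case 1}\quad $M_2=M_1$, so that $\phi$ is an automorphism of $X=T^rM_1$.

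Every translate of $M_1$ is proper. This is clear if $M_1$ is compact, and otherwise it follows from Lemma \ref{funnel}, since $M_1$ has no funnel. As in \cite{bh}, put $N_0=M_1$ and $N_1=\phi(M_1)$, and define $N_j$ for all $j\in\mathbb Z$ by the rule
$$N_{j+1}=\sigma_{N_j}(N_{j-1}).$$
Each $N_j$ is a translate of $M_1$, because $N_{j\pm1}$ is the image of $N_{j\mp1}$ under the automorphism $\sigma_{N_j}\sigma_{N_{j\mp1}}$. Let $m_j=\sup_{N_j}\rho^2$. By Lemma \ref{convex},
$$2m_j\le m_{j-1}+m_{j+1}\qquad\text{for all }j\in\mathbb Z .$$
But $0\le m_j\le r^2$, and a bounded convex sequence indexed by $\mathbb Z$ is constant. Hence $m_1=m_0=0$, that is, $\phi(M_1)\subset M_1$. The same holds for $\phi^{-1}$, and Lemma \ref{schwarz} applies.

\vskip 5pt
{\bf Case 2}\quad $M_2$ is arbitrary.

Identify the two tubes by $\phi$, and let $\sigma_1,\sigma_2$ be the two involutions. By Case 1 the automorphism $\sigma_2\sigma_1$ preserves $M_1$, and so $\sigma_2$ does too. Then $\sigma_2\sigma_1\sigma_2$ is antiholomorphic and fixes $M_1$ pointwise, so it equals $\sigma_1$. Thus the involutions commute, and $\sigma_1\sigma_2$ preserves $M_2$. By Lemma \ref{schwarz}, $\sigma_1\sigma_2=d\iota$ for an isometry $\iota$ of $M_2$. Therefore
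$$M_1={\rm Fix}(\sigma_1)=\{v\in T^rM_2 : d\iota(v)=-v\}.$$
If this set contained a non-zero vector, it would contain the whole radius through that vector, and would accumulate at the boundary of $T^rM_2$. This is impossible if $M_1$ is compact, and is excluded by Lemma \ref{funnel} otherwise. So $M_1\subset M_2$. Both are connected closed submanifolds of dimension $n$, hence $M_1=M_2$. Lemma \ref{schwarz} completes the proof. \epf

\section{Proofs of Corollary 3 and Theorem 4}

\noindent{\bf Proof of Corollary \ref{cor}}\quad In each case we show that $M$ has no funnel of curvature $-\kappa^2$, where $\kappa=\pi/4r$.

In case $(a)$, choose $R$ with $2r<R<\rmax(M)$. By Lemma \ref{lip} all sectional curvatures are at least $-(\pi/2R)^2>-\kappa^2$.

For $(b)$, funnels of different curvatures give disjoint non-empty open subsets of the unit tangent bundle, and there can be only countably many of these.

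In case $(c)$, almost every geodesic is recurrent, by Poincar\'e's theorem.

In case $(d)$, suppose that $\gamma$ is a geodesic of a funnel. Move the points $\gamma(j)$ into a fixed compact set by isometries and pass to a limit. We obtain a ball on which the curvature is identically $-\kappa^2$. By analyticity $M$ has constant curvature $-\kappa^2$, contrary to the assumption. \epf

\noindent{\bf Proof of Theorem \ref{example}}\quad Let $N$ be the simply connected space form of dimension $n-1$ and curvature $-k^2$, where $k=\pi/2R$ if $R<\pi/2$ and $k=0$ if $R=\pi/2$. The tube $T^RN$ exists, and we write $\rho_N$ for its length function. We take
$$M=\R\times N,\qquad g=dy^2+\cosh^2y\;g_N .$$
This metric is complete. Its sectional curvatures lie between the values $-1$ and $-(k^2+\sinh^2y)/\cosh^2y$, and both values are attained. They are bounded, and not constant because $k\ne1$. Lemma \ref{lip} gives $\rmax(M)\le R$. We will construct $T^RM$ explicitly.

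Consider first the hyperbolic plane $H^2$, with metric $dy^2+\cosh^2y\,dx^2$. Embed it in the quadric $Z_0^2-Z_1^2-Z_2^2=1$ by
$$Z=(\cosh y\cosh x,\ \cosh y\sinh x,\ \sinh y).$$
The tube $T^{\pi/2}H^2$ embeds holomorphically in the complex quadric: for a unit vector $V$ at $Z$, the vector $sV$ goes to $Z\cos s+iV\sin s$. On the image $\re(Z_0\pm Z_1)>0$. Using principal branches, the formulas
$$x=\tfrac12\big(\log(Z_0+Z_1)-\log(Z_0-Z_1)\big),\qquad w=\frac{Z_2}{\sqrt{Z_0+Z_1}\,\sqrt{Z_0-Z_1}}$$
extend $x$ and $\tanh y$ holomorphically to the tube. They are global coordinates, since $Z=(1-w^2)^{-1/2}(\cosh x,\sinh x,w)$. We have $|\im x|<\pi/2$, and so $|\im x|\le\rho$ by the maximum principle on leaves. Moreover,
$$\cos2\rho=|Z_0|^2-|Z_1|^2-|Z_2|^2=\frac{\cos(2\im x)-|w|^2}{|1-w^2|}.$$
The points of the quadric with $0<|Z_0|^2-|Z_1|^2-|Z_2|^2\le1$ form two disjoint components, namely $\pm T^{\pi/4}H^2$. It follows that $T^{\pi/4}H^2$ is the connected domain
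\begin{equation}\label{plane}
\{|\im x|<\pi/4,\ \ |w|^2<\cos(2\im x)\}.
\end{equation}

For a unit vector $e\in T_pN$, let $c_e$ be its geodesic. The map $(y,x)\mapsto(y,c_e(x))$ is a totally geodesic isometric immersion of $H^2$ into $M$, and every geodesic of $M$ lies in such a plane. Given $v=a\partial_y+be\in T^RM$ at the point $(y,p)$, let $(w,x)$ be the coordinates of the vector $a\partial_y+b\partial_x$ at $(y,0)\in H^2$. Define
$$P(v)=\big(w,\ \im x\cdot c_e'(\re x)\big)\in\C\times T^RN .$$
Changing the sign of $b$ fixes $w$ and changes the sign of $x$, so $P$ is well defined.

Dividing the coordinates $(w,x)$ by the real translations in $x$, we see that $(y,a,b)\mapsto(w,\im x)$ is a diffeomorphism onto an open set. It commutes with changing the sign of the last variable. Hence $(y,a,be)\mapsto(w,\im x\cdot e)$ is a diffeomorphism onto an open subset of $\C\times T_pN$. The map $P$ is obtained by following this with the geodesic flow of $N$ for time $\re x/\im x$. This time is a smooth function of $w$ and $(\im x)^2$, both of which the flow preserves. So $P$ is a diffeomorphism onto an open set.

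On a leaf of $M$, the map $P$ is given by the holomorphic function $w$ together with the holomorphic function $x$ followed by a leaf of $N$. Thus the complex structure pulled back by $P$ is adapted, and $\rmax(M)=R$. By (\ref{plane}), $P$ identifies $T^{\pi/4}M$ with the Hartogs domain
$$\{(w,\zeta)\in\C\times T^{\pi/4}N : |w|^2<\cos2\rho_N(\zeta)\},$$
and it identifies $M$ with $(-1,1)\times N$. The rotations $w\mapsto e^{i\vartheta}w$ preserve this domain and do not preserve $M$.

Finally, the tube is contractible, so if it were covered by the ball it would be the ball. An antiholomorphic involution of the ball with a fixed point is conjugate to $z\mapsto\bar z$. Lemma \ref{schwarz} would then make $M$ isometric to hyperbolic space, whereas its curvature is not constant. \epf

\end{document}
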